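# Robust Dynamic Staffing via Running Maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform hires from several shrinking pools of workers to meet a demand that it learns about only through adversarial prediction intervals. Feng, Manshadi, Niazadeh, and Neyshabouri (2025) proved that the minimax cost of this problem is the value of a small linear program, and that an online *emulator* of the program's solution attains it. We give a short proof of their theorem, for the same algorithm and in the same generality. The proof rests on one identity: the emulator's head count is the running maximum of explicit targets that do not depend on its past decisions. Feasibility, the overstaffing bound, and the understaffing bound then take one line each.

The identity also leads to short proofs for their three extension models. For multiple stations with additive costs, we show in addition that the minimax cost equals that of a single merged station. For costly releasing, we obtain an optimal algorithm that solves one linear program and never re-solves it.

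## 1. Introduction

The newsvendor of Edgeworth (1888) and Arrow et al. (1951) orders once and then pays for having too much or too little. When orders can be spread over time, their timing matters too. Waiting improves the forecast, but the supply may be gone by the time the forecast is good.

**Robust dynamic staffing & adversarial predictions.** Feng et al. (2025) study this trade-off without a prior on demand. On each of $T$ days, an adversary announces an interval of bounded length that approximately contains the demand, and the platform hires irrevocably from $n$ pools. Their algorithm computes a hiring plan from a linear program (LP) and trims the plan online as the forecasts fall. Their main theorem states that this algorithm is minimax optimal and that its worst-case cost is the LP value.

Their proof runs through three lemmas. Most of the work goes into the trimming rule, which is analyzed by a strong induction over its own past decisions. This suggests the following question.

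> *Can the optimality of the emulator be read off from a formula for the number of workers it hires?*

**Our main contributions.** We show that it can.

> **(Informal) Main Result:** The emulator's head count is a running maximum of daily targets. The LP constraints ensure that no target is too high and that the last target is not too low. Each of these constraints is also forced on every online algorithm by one scenario.

Section 3 contains the entire proof of Theorem 1 of Feng et al. (2025). It covers any number of pools, approximately consistent and non-nested intervals, arbitrary error bounds, and randomized competitors. It uses no outside result. Section 4 treats the extension models and is not needed for the main theorem.

### 1.1. Summary of our Techniques

The model, the LPs, the emulator, and the adversary that first signals high demand and then switches are all due to Feng et al. (2025). Our lower bound in the base model is their argument with the bookkeeping removed. The main change is in the analysis of the emulator.

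**Order-up-to targets & running maxima.** Let $X_t$ be the head count after day $t$. Let $b_t$ be the planned head count minus the total drop so far in the upper bound on demand. The emulator's rule is $X_t=\max\{X_{t-1},b_t\}$, so $X_t=\max_{k\le t}b_k$. Unrolling such a recursion is a classical device (Lindley 1952, Skorokhod 1961). The table compares the two proofs, with $d$ the demand and $\Gamma/C$ the tolerated overstaffing.

| Step | Feng et al. (2025), Lemmas 2–4 | This paper |
|---|---|---|
| Each day's hires fit within the plan | Strong induction, looking back to the last day on which the rule was not truncated at zero | $b_t-X_{t-1}\le b_t-b_{t-1}$ |
| Overstaffing | A second look-back, to the last day of hiring, with running lower bounds on demand | Every $b_k\le d+\Gamma/C$ |
| Understaffing | Rearranging the last day's rule | The same, in the form $X_T\ge b_T$ |
| Lower bound | Two auxiliary quantities, two cases, Jensen's inequality | One scenario per constraint, linearity of expectation |

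**Merging stations & mixing configurations.** For multiple stations with additive costs, the original lower bound transforms an optimal solution of an auxiliary LP through four rounds of exchanges. We merge the stations and split the merged plan directly. For costly releasing, the original proof compares value functions by two backward inductions. We show that the emulator's progress in each epoch is a convex combination of its progress in two scenarios for which the LP already has a plan.

### 1.2. Practical Insights

The emulator is an order-up-to policy. When the upper bound on demand drops by one unit, the current target and all later targets drop by one unit. Also, when stations share their pools and unit costs and their costs are added, committing each worker to a station at the time of hiring loses nothing in the worst case (Theorem 2).

Further related work is discussed in Section EC.1.

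## 2. Preliminaries

We use the base model of Feng et al. (2025). Write $[T]=\{1,\dots,T\}$, $[a:e]=\{a,\dots,e\}$, and $z^+=\max\{z,0\}$.

**Setting & notations.** Pool $i\in[n]$ has size $s_i\ge0$ and availability rate $\rho_{it}\in[0,1]$ on day $t\in[T]$. A *staffing profile* $\boldsymbol x=\{x_{it}\}$ records the fractional number of workers hired from each pool on each day. The set of *feasible* profiles is

$$
\mathcal X=\Big\{\boldsymbol x\ge \boldsymbol 0:\ \sum_{t\in[T]}x_{it}/\rho_{it}\le s_i\ \text{ for all } i\in[n]\Big\},
$$

where $\rho_{it}=0$ forces $x_{it}=0$. This set is compact and convex. It is also *downward closed*: if $\boldsymbol 0\le\boldsymbol x\le\tilde{\boldsymbol x}$ and $\tilde{\boldsymbol x}\in\mathcal X$, then $\boldsymbol x\in\mathcal X$.

Capital letters denote head counts. Thus $X_t=\sum_{\tau\le t}\sum_i x_{i\tau}$ and $X_0=0$, and $\tilde X_t$ is defined likewise from $\tilde{\boldsymbol x}$. Given unit costs $c,C>0$ and demand $d$, the platform pays

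$$
c\,(d-X_T)^++C\,(X_T-d)^+ .
$$

**Unknown demand and sequential forecasts.** The platform knows an initial range $[L_0,R_0]\subseteq\mathbb R_+$, error bounds $\Delta_t\ge 0$, and inconsistency bounds $\varepsilon_t\ge0$. Set $\Delta_0=R_0-L_0$ and $\varepsilon_0=0$. On day $t$, the platform sees an interval $[L_t,R_t]$ and then hires. A *scenario* is a sequence of intervals together with a demand, subject to the following assumption.

**Assumption 1 (Regularity of predictions).** For every $t\in[0:T]$,

$$
0\le R_t-L_t\le\Delta_t\qquad\text{and}\qquad L_t-\varepsilon_t\le d\le R_t+\varepsilon_t .
$$

Define two nonincreasing sequences,

$$
\hat R_t=\min_{\tau\in[0:t]}(R_\tau+\varepsilon_\tau),\qquad w_t=\min_{\tau\in[0:t]}(\Delta_\tau+2\varepsilon_\tau).
$$

Assumption 1 gives $d\le R_\tau+\varepsilon_\tau\le d+\Delta_\tau+2\varepsilon_\tau$. Taking minima over $\tau\le t$ yields

$$
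d\le\hat R_t\le d+w_t\qquad\text{for all }t\in[0:T]. \tag{1}
$$

**Worst-case cost.** An online algorithm, possibly randomized, chooses the hires of day $t$ from the intervals seen through day $t$. Its profile must always lie in $\mathcal X$.

**Definition 1 (Cost guarantee).** The *cost guarantee* of an online algorithm is the supremum of its expected cost over all scenarios. An algorithm is *minimax optimal* if no online algorithm has a smaller cost guarantee.

### 2.1. Discussion on the Model Primitives

Feng et al. (2025) express consistency by asking for a point of $[L_t,R_t]$ within $\varepsilon_t$ of $d$. This is equivalent to the second condition in Assumption 1. They also introduce miscoverage probabilities $\delta_t$, which they set to zero for their main theorem, as we do. As in their model, the intervals need not be nested or lie inside $[L_0,R_0]$.

## 3. Minimax Optimal Algorithm in the Base Model

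### 3.1. Optimal Staffing via a Running Maximum

In our notation, the program of Feng et al. (2025) is

$$
\begin{aligned}
\min_{\tilde{\boldsymbol x}\in\mathcal X,\ \Gamma\ge0}\ \Gamma\qquad\text{s.t.}\qquad
&\tilde X_k\le R_0-w_k+\Gamma/C\quad\text{for all }k\in[T],\\
&\tilde X_T\ge R_0-\Gamma/c .
\end{aligned}
\tag{LP-single-switch}
$$

The first constraint holds automatically for $k=0$, because $R_0-w_0=L_0\ge0$. The point $(\boldsymbol 0,cR_0)$ is feasible, so an optimal solution exists.

**Lemma 1.** *The cost guarantee $G$ of any online algorithm is at least the value of LP-single-switch.*

*Proof.* Consider the *high* intervals $[R_0-\varepsilon_t-\Delta_t,\ R_0-\varepsilon_t]$ for $t\in[0:T]$. The one for $t=0$ is $[L_0,R_0]$. A demand $d$ is consistent with the high intervals of days $0,\dots,k$ exactly when $R_0-w_k\le d\le R_0$.

Let $\tilde{\boldsymbol x}$ be the algorithm's expected profile on the high intervals. It lies in $\mathcal X$ by convexity.

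- Show the high intervals on all days and take $d=R_0$. This gives $G\ge c\,(R_0-\tilde X_T)$.
- Fix $k\in[T]$ and take $d=R_0-w_k$. Show the high intervals through day $k$ and $[d,d]$ afterward. The algorithm is online, so its expected head count on day $k$ is still $\tilde X_k$. Hires are irrevocable, so $G\ge C\,(\tilde X_k-R_0+w_k)$.

Hence $(\tilde{\boldsymbol x},G)$ is feasible for the program. ∎

Next we state their emulator, giving a name to the part of its rule that does not involve past decisions.

> **Procedure 1 (Emulator).** The input is a profile $\tilde{\boldsymbol x}$. For $t\in[0:T]$, define the *target*
> $$b_t=\tilde X_t-(R_0-\hat R_t).$$
> On each day $t\in[T]$, hire any amounts $x_{it}\in[0,\tilde x_{it}]$ whose total is $(b_t-X_{t-1})^+$.

**Lemma 2.** *Every step of Procedure 1 can be carried out, and*

$$
X_t=\max_{k\in[0:t]}b_k\qquad\text{for all }t\in[0:T]. \tag{2}
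$$

*Proof.* The prescribed totals satisfy $X_0=b_0=0$ and $X_t=\max\{X_{t-1},b_t\}$, which gives (2). Since $X_{t-1}\ge b_{t-1}$ and $\hat R_t\le\hat R_{t-1}$,

$$
b_t-X_{t-1}\ \le\ b_t-b_{t-1}\ \le\ \sum_i\tilde x_{it}.
$$

So the total for day $t$ can be met by scaling down the amounts $\tilde x_{it}$. ∎

The algorithm *LP-single-switch-Emulator* takes any optimal solution $(\tilde{\boldsymbol x},\Gamma^*)$ of LP-single-switch and runs Procedure 1 on $\tilde{\boldsymbol x}$.

**Theorem 1 (Feng et al. 2025, Theorem 1).** *The cost guarantee of LP-single-switch-Emulator is the optimal value $\Gamma^*$ of LP-single-switch, and no online algorithm, deterministic or randomized, has a smaller one.*

### 3.2. Proof of Theorem 1

The output is feasible because $\boldsymbol 0\le\boldsymbol x\le\tilde{\boldsymbol x}\in\mathcal X$. In every scenario, identity (2), the LP constraints, and (1) give

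$$
\begin{aligned}
X_T&=\max_{k\in[0:T]}b_k\ \le\ \max_{k\in[0:T]}(\hat R_k-w_k)+\Gamma^*/C\ \le\ d+\Gamma^*/C,\\
X_T&\ge b_T\ \ge\ \hat R_T-\Gamma^*/c\ \ge\ d-\Gamma^*/c .
\end{aligned}
$$

The cost is therefore at most $\Gamma^*$. Lemma 1 gives the matching lower bound. ∎

**Remark 1.** The algorithm solves one LP with $nT+1$ variables and then needs $O(n)$ operations per day. The upper bound holds in each scenario separately, so it also holds against an adaptive adversary. The proof applies unchanged to any nonempty compact, convex, downward closed set $\mathcal X$ of profiles.

## 4. Minimax Optimal Algorithms in Extension Models

The three models below and their programs are those of Feng et al. (2025). The proofs are in Section EC.2.

### 4.1. Workforce Planning for Multiple Stations

Each station $j\in[m]$ has its own demand and predictions, and hence its own $R_{j0}$ and $w_{jk}$. The platform chooses a profile $\boldsymbol x_j\ge\boldsymbol 0$ for each station, subject to $\sum_j\boldsymbol x_j\in\mathcal X$. The station costs are combined by $\Psi=\max$ (*egalitarian*) or $\Psi=\sum$ (*utilitarian*). Consider

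$$
\begin{aligned}
\min_{\tilde{\boldsymbol x}_j\ge\boldsymbol 0,\ \Gamma_j\ge0}\ \Psi(\Gamma_1,\dots,\Gamma_m)\quad\text{s.t.}\quad
&\textstyle\sum_j\tilde{\boldsymbol x}_j\in\mathcal X,\\
&\tilde X_{jk}\le R_{j0}-w_{jk}+\Gamma_j/C\quad\text{for all }j,k,\\
&\tilde X_{jT}\ge R_{j0}-\Gamma_j/c\quad\text{for all }j.
\end{aligned}
\tag{LP-multi-station}
$$

The *merged program* is LP-single-switch with $R_0=\sum_jR_{j0}$ and $w_k=\sum_jw_{jk}$.

**Theorem 2.** *For either objective, running Procedure 1 at each station on an optimal solution of LP-multi-station is minimax optimal, and the cost guarantee is the value of that program. For the utilitarian objective, this value equals the value of the merged program.*

The first assertion is Theorem 3 of Feng et al. (2025). The second is a by-product of our proof.

### 4.2. Workforce Planning with Costly Hiring and Releasing

Here $\varepsilon_t=0$ for all $t$. Days $0=t_0<\dots<t_K=T$ divide the horizon into *epochs* $[t_{\ell-1}+1:t_\ell]$. A hire from pool $i$ on day $t$ costs $p_{it}\ge0$. During epoch $\ell$, a worker from any pool can be released for a fee $q_\ell\in[0,\infty]$.

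A schedule is feasible if its hires lie in $\mathcal X$, its wages and fees total at most a budget $B\ge 0$, and no pool's cumulative releases ever exceed its cumulative hires. The staffing cost is charged on the final net head count.

A *configuration* is a vector $J\in\prod_{\ell\in[K]}[t_{\ell-1}:t_\ell]$. It defines nested intervals $[R_t(J)-w_t,\ R_t(J)]$, starting from $R_0(J)=R_0$. In epoch $\ell$, the right endpoint stays fixed through day $J_\ell$, and the left endpoint stays fixed afterward.

The program *LP-release* minimizes $\Gamma\ge 0$ over hires $x_{it}(J)\ge0$ and releases $y_{i\ell}(J)\ge0$, the latter made on day $t_\ell$, subject to the following constraints.

- **(a)** The schedule of each configuration $J$ is feasible.
- **(b)** Its final net head count $N(J)$ satisfies $w_T-\Gamma/C\le R_T(J)-N(J)\le\Gamma/c$.
- **(c)** If $J$ and $J'$ share their first $\ell-1$ coordinates, their hires agree through day $\min\{J_\ell,J'_\ell\}$. If they share their first $\ell$ coordinates, their releases in epoch $\ell$ agree.

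**Theorem 3.** *The minimax cost is the value of LP-release. It is attained by a deterministic algorithm that solves this program once and runs in time $\mathrm{Poly}(n,T^K)$.*

The value and the running time match Theorem 4 of Feng et al. (2025) and the accompanying algorithm. That algorithm re-solves the program in every epoch. Ours is a different algorithm, and we make no claim about theirs.

### 4.3. Jointly Minimizing Cost of Hiring and Staffing

Return to the base model and add the wages $\sum_{i,t}p_{it}x_{it}$ to the cost, where $p_{it}\ge0$. Let $\tilde P_k$ be the wages of $\tilde{\boldsymbol x}$ through day $k$, and consider

$$
\min_{\tilde{\boldsymbol x}\in\mathcal X}\ \max\Big\{\tilde P_T+c\,(R_0-\tilde X_T)^+,\ \max_{k\in[T]}\big[\tilde P_k+C\,(\tilde X_k-R_0+w_k)^+\big]\Big\}. \tag{LP-joint-cost}
$$

**Theorem 4 (Feng et al. 2025, e-companion).** *Running Procedure 1 on an optimal solution of LP-joint-cost is minimax optimal, and the cost guarantee is the value of that program.*

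## 5. Conclusion & Future Directions

The emulator hires up to a moving target, so its head count is a running maximum. Once this is written down, the bounds on its cost follow directly from the LP constraints. The same formula drives the proofs for the extension models.

**Future research.** We have not revisited the single-pool fixed-point formula or the daily re-solving variant of Feng et al. (2025). The size of LP-release remains exponential in the number of epochs. It would be interesting to know whether this dependence is necessary.

---

# E-Companion

## EC.1. Further Related Work

*Ordering with adversarial prediction intervals.* After Feng et al. (2025), the closest work is Chen et al. (2025). They characterize feasibility in a class of minimax decision processes through lower and upper bounds that future constraints impose on current inventory. This yields closed-form optimal regret and competitive ratios for multi-period ordering. Our target $b_t$ plays the role of such a lower bound when the LP plan is viewed as a list of daily capacities.

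Their basic framework has a one-dimensional internal state and action bounds set by the environment. Here the remaining supply of each pool depends on past hires. We do not use their theorem, and we know of no proof of Theorem 1 in its full generality other than the original.

*Inventory control with sequential forecasting.* Order-up-to policies are classical (e.g., Clark and Scarf 1960). Kaminsky and Swaminathan (2001) study capacitated production with forecast bands that narrow over time. Identity (2) is a discrete form of the reflection formula associated with Lindley (1952) and Skorokhod (1961). We claim only its application to the emulator.

*Multistage robust optimization.* Reducing a convex multistage problem to its extreme trajectories is a standard idea (see, e.g., Ben-Tal et al. 2005, Bertsimas et al. 2010). The proof of Theorem 3 uses this idea, with (2) showing that the single-switch trajectories suffice within each epoch.

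## EC.2. Missing Proofs

We use two further observations about Lemma 2. First, its proof needs only that $\hat R_t$ is nonincreasing and starts at $R_0$. Second, if $k$ maximizes $b_k$ over $[0:T]$, then $X_k=X_T$, so nobody is hired after day $k$.

### EC.2.1. Proof of Theorem 2

**Lemma EC.1.** *If $(\tilde{\boldsymbol x},G)$ is feasible for the merged program, then LP-multi-station has a feasible solution with $\sum_j\Gamma_j\le G$.*

*Proof.* If $G\ge cR_0$, hire nobody and set $\Gamma_j=cR_{j0}$. Otherwise let $\kappa=1/c+1/C$ and consider the coordinatewise chain in $\mathbb R_+^m$

$$
(cR_{j0})_j\ \ge\ (w_{j0}/\kappa)_j\ \ge\ (w_{j1}/\kappa)_j\ \ge\ \cdots\ \ge\ (w_{jT}/\kappa)_j .
$$

The first vector has coordinate sum greater than $G$. The last has sum at most $G$, because $R_0-G/c\le\tilde X_T\le R_0-w_T+G/C$. So the polygonal path through the chain contains a point $(\Gamma_j)_j$ with sum $G$. This point is coordinatewise comparable with every vector of the chain.

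Give station $j$ a quota $N_j$ and a cap $A_{jk}$ for day $k$:

$$
N_j=R_{j0}-\Gamma_j/c,\qquad A_{jk}=\min\{R_{j0}-w_{jk}+\Gamma_j/C,\ N_j\}.
$$

The caps are nonnegative and nondecreasing in $k$. The two terms of the minimum differ by $\kappa\Gamma_j-w_{jk}$. By comparability, for each fixed $k$ the same term attains the minimum at every station. With $N=\sum_jN_j=R_0-G/c$, it follows that

$$
\sum_jA_{jk}=\min\{R_0-w_k+G/C,\ N\}\ \ge\ \min\{\tilde X_k,N\}.
$$

Follow $\tilde{\boldsymbol x}$ until exactly $N$ workers are hired, which is possible since $\tilde X_T\ge N$. On each day $k$, assign the new hires in any way that keeps every station within its cap. The last display shows that there is always room. The final station totals are at most $N_j$ and sum to $N$, so they equal $N_j$. All constraints of LP-multi-station hold. ∎

*Proof of Theorem 2.* By the argument of Section 3.2, the algorithm is feasible and station $j$ pays at most $\Gamma_j$. So its cost guarantee is at most the value of LP-multi-station.

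Conversely, take any online algorithm with cost guarantee $G$. Play the scenarios of Lemma 1 at all stations at once, with a common switching day $k$. Let $\tilde{\boldsymbol x}_j$ be the expected profiles on the high intervals.

In the egalitarian case, each station's expected cost is at most $G$. Hence these profiles, with $\Gamma_j=G$ for all $j$, are feasible for LP-multi-station.

In the utilitarian case, the total cost is at least both $c\sum_j(d_j-X_{jT})$ and $C\sum_j(X_{jT}-d_j)$. Hence $(\sum_j\tilde{\boldsymbol x}_j,G)$ is feasible for the merged program. Together with Lemma EC.1, this gives

$$
\text{value of LP-multi-station}\ \le\ \text{value of the merged program}\ \le\ G.
$$

Applying this to the algorithm of the theorem shows that the two values are equal. ∎

### EC.2.2. Proof of Theorem 3

**Lower bound.** Take an online algorithm with cost guarantee $G$. For each $J$, record its expected decisions on the intervals of $J$, postponing each release to the last day of its epoch.

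Postponing and averaging preserve feasibility, which gives (a). Either endpoint of the last interval is a valid demand, which gives (b) with $\Gamma=G$. Finally, (c) holds because the algorithm is online and the two interval sequences agree through the day in question.

**Upper bound.** Fix an optimal solution of LP-release, with value $\Gamma$. By (c), its decisions in the first $\ell$ epochs depend only on $J_1,\dots,J_\ell$.

*Step 1: padding the intervals.* Set $U_0=R_0$ and $U_t=\max\{\hat R_t,\ U_{t-1}-(w_{t-1}-w_t)\}$. Then

$$
0\le U_{t-1}-U_t\le w_{t-1}-w_t\qquad\text{and}\qquad d\le U_t\le d+w_t. \tag{3}
$$

The first pair of inequalities follows from the definition and $\hat R_t\le\hat R_{t-1}\le U_{t-1}$. The second follows from (1), since $U_t\ge\hat R_t$ and $U_t-w_t=\max_{\tau\le t}(\hat R_\tau-w_\tau)$.

*Step 2: mixing configurations.* For now, record only the total of each release and allow the net head count to become negative. The *gap* of our run is $U_t$ minus its net head count. The gap of configuration $J$ is $R_t(J)$ minus its net head count. Both start at $R_0$.

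We choose the laws of independent random variables $J_1,\dots,J_K$, one at the end of each epoch. They serve only as weights and are never sampled. We arrange that in each epoch:

1. our hires are coordinatewise at most the expected hires of $J$;
2. our total release equals the expected total release of $J$;
3. our gap falls by the expected fall in the gap of $J$.

Consider epoch $\ell$, and write $a=t_{\ell-1}$ and $e=t_\ell$. For $k\in[a:e]$, let $\boldsymbol x^k$ be the LP's hires in this epoch when $J_\ell=k$, averaged over $J_1,\dots,J_{\ell-1}$. Let $H^k$ be their total. When $J_\ell=k$, the expected fall in the gap of $J$ before the release is

$$
g_k=H^k+w_k-w_e .
$$

Run Procedure 1 during the epoch with input $\tilde{\boldsymbol x}=\boldsymbol x^e$ and targets $b_t=\tilde X_t-(U_a-U_t)$, counting only hires made in this epoch. Lemma 2 applies because $U_t$ is nonincreasing.

Let $k$ maximize $b_k$ over $[a:e]$. We hire $b_k$ workers in total, and none after day $k$. By (c), $\boldsymbol x^k$ agrees with $\boldsymbol x^e$ through day $k$. Therefore our hires are coordinatewise at most both $\boldsymbol x^k$ and $\boldsymbol x^e$, and $\tilde X_k\le H^k$.

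Before the release, our gap falls by $g=b_k+U_a-U_e$. Using (3),

$$
g_e\ =\ b_e+U_a-U_e\ \le\ g\ =\ \tilde X_k+U_k-U_e\ \le\ g_k .
$$

So we can give $J_\ell$ a law on $\{k,e\}$ with $\mathbb E[g_{J_\ell}]=g$. On day $e$, release $\mathbb E[\sum_iy_{i\ell}(J)]$ workers. Properties 1–3 now hold for this epoch.

By properties 1 and 2 and constraint (a), our hires lie in $\mathcal X$ and our spending is at most $B$. By property 3 and constraint (b), our final net head count $N$ satisfies $w_T-\Gamma/C\le U_T-N\le\Gamma/c$. With (3), this gives

$$
d-\Gamma/c\ \le\ N\ \le\ d+\Gamma/C. \tag{4}
$$

*Step 3: keeping the head count nonnegative.* The actual algorithm simulates Step 2. After each simulated hire or release, it sets its own head count to the positive part of the simulated one. The map $z\mapsto z^+$ is nondecreasing and 1-Lipschitz, so this only requires scaling down the simulated hires and releases. The fee does not depend on the pool, so releases can be taken from whichever pools have hired workers.

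The resulting schedule is feasible. Its final head count $N^+$ also satisfies (4), because $N^+\ge N$ and $d+\Gamma/C\ge0$. Hence its cost is at most $\Gamma$. There are at most $(T+1)^K$ configurations, and every expectation above is a sum over them, which gives the running time. ∎

### EC.2.3. Proof of Theorem 4

**Lower bound.** Use the scenarios and the expected profile $\tilde{\boldsymbol x}$ of Lemma 1. Hires after day $k$ cannot reduce wages or overstaffing. By Jensen's inequality, the scenario that switches after day $k$ therefore has expected cost at least $\tilde P_k+C(\tilde X_k-R_0+w_k)^+$. Likewise, the scenario with $d=R_0$ has expected cost at least $\tilde P_T+c(R_0-\tilde X_T)^+$.

**Upper bound.** Run Procedure 1 on an optimal $\tilde{\boldsymbol x}$. If $X_T\le d$, then the wages are at most $\tilde P_T$, and (1) gives $d-X_T\le d-b_T\le R_0-\tilde X_T$.

If $X_T>d$, then $X_T=b_k$ for some $k\ge1$. Nobody is hired after day $k$, so the wages are at most $\tilde P_k$. Also, (1) gives $X_T-d\le\tilde X_k-R_0+w_k$. In both cases the cost is at most the value of LP-joint-cost. ∎
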